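\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caS}{\mathcal{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title{Exactness of Grassmannian BGG complexes and growth of Hodge numbers in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

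\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d$, finite over its image in an Abelian variety $A$ of dimension $g$. If $A$ is Hodge generic, we prove that the cohomology of $X$ is free over the exterior algebra of $H^0(A,\Omega^1_A)$ up to degree $\lceil d/2\rceil$. Hence the Grassmannian BGG complexes of every rank are exact in degrees less than $d/2$, and this range is optimal. We deduce an effective vanishing theorem for symmetric powers of conormal bundles that does not involve the codimension. For every simple $A$, and with no restriction on the singularities of $X$, we prove that the (intersection) Hodge numbers grow by a power of $g$ at each step towards the middle row.
\end{abstract}

\section{Introduction and preliminaries}

A variety with many holomorphic 1-forms must have large cohomology, unless it is fibred in a way that accounts for those forms. The oldest instance is due to Castelnuovo and de Franchis: a surface with no fibration over a curve of genus at least two satisfies $p_g\geq 2q-3$. Du and Ling \cite{DL} recently showed that equality is impossible for $q\geq6$. In higher dimension, inequalities of this kind were found by Ran \cite{Ran}, Catanese \cite{Cat} and Pareschi and Popa \cite{PP}. Building on \cite{GL}, Lazarsfeld and Popa \cite{LP} and Lombardi \cite{Lom} obtained others from the action of the exterior algebra of 1-forms on cohomology, using one form at a time.

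Gonz\'alez-Alonso \cite{GA1,GA2} proposed to use a whole subspace $W$ of forms. His \emph{higher rank derivative complexes}, the fibres of the \emph{Grassmannian BGG complexes}, measure how far the cohomology is from being free over $\bigwedge W$. The main question of \cite{GA2} is when they are exact. For non-degenerate $W$ on a variety of dimension $d$, exactness is proved there in degrees $k\leq d-\dim W$. This leaves out all subspaces of dimension greater than $d$, which would give the strongest inequalities. For a smooth subvariety $X$ of an Abelian variety $A$, the case of the full space of forms is reduced in \cite[Proposition 3.4]{GA2} to the vanishing of $H^k(X,\Sym^rN_{X/A}^\vee)$, which is then checked for certain complete intersections. The classical tools do not provide this vanishing in large codimension. If $A$ is simple of dimension $g$, the Barth--Lefschetz theorems of \cite{Som,Deb} determine $H^k(X)$ only for $k\leq 2d-g$, and ampleness of the normal bundle gives vanishing only for $r$ large in terms of $X$ \cite{Har}.

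Here we answer the exactness question for smooth varieties with a finite map to a Hodge generic Abelian variety. We show that \emph{all the complexes are exact in degrees $k<d/2$, whatever the dimension of $W$} (Theorem \ref{thm-free}). In each degree $d/2\leq k<d$, on the other hand, the condition $\dim W\leq d-k$ of \cite{GA2} cannot be improved (Example \ref{ex-sharp}). In Section \ref{sect-subv} we deduce that smooth subvarieties of any codimension satisfy
\[
H^k\left(X,\Sym^rN_{X/A}^\vee\right)=0\qquad\text{for } 2k<d \text{ and } r>k.
\]
Section \ref{sect-more} concerns numerical inequalities that persist up to the middle degree. Its main result, Theorem \ref{thm-growth}, needs neither genericity nor smoothness. For every variety with a finite map to a simple Abelian variety of dimension $g$, the Hodge numbers of intersection cohomology satisfy
\begin{equation}\label{eq-intro}
h^{p+1,j}\geq\frac{g^{1/(2k+2)}}{3(p+1)^2}\,h^{p,j}\qquad\text{for } k=p+j<d.
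\end{equation}
Thus, for fixed $d$, the cohomology concentrates in the middle degree as $g\to\infty$, uniformly in $X$ and $A$. We do not know the best exponent in (\ref{eq-intro}); symmetric products of curves show that it is at most 1. The closest earlier statement we know is due to Weissauer \cite{Wei}. It compares the two extreme cohomology groups of an irreducible perverse sheaf, with a factor given by the perverse degree rather than by $g$.

Both theorems come from one observation. The cup product is equivariant for the Mumford--Tate group, and the weights of this group on $H^k$ are small because $H^k$ has Hodge level at most $k$. Bounding weights by conjugates of the Hodge cocharacter is a standard device \cite{Ser,Pin}, and Hodge levels restrict Tannaka groups in a similar way in \cite{MP}. Reducing an equivariant problem to a bounded number of variables is familiar from representation stability \cite{CEF}.

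\medskip
\noindent{\bf Notation and definitions:} We work over $\mC$. We fix an Abelian variety $A$ of dimension $g$, an irreducible projective variety $X$ of dimension $d\geq1$, and a finite morphism $a\colon X\to A$, so that $g\geq d$. We put $V=H^0(A,\Omega_A^1)$ and omit $a^*$ from the notation. We write
\[
H=\bigoplus_kH^k,\qquad H^k=IH^k(X,\mC)=\bigoplus_{p+j=k,\ p,j\geq0}H^{p,j},\qquad h^{p,j}=\dim H^{p,j}.
\]
The $H^k$ underlie polarizable rational Hodge structures, and $H^1(A)\otimes H^k\to H^{k+1}$ is a morphism of Hodge structures \cite{Sai}. If $X$ is smooth, then $H^{p,j}=H^j(X,\Omega_X^p)$. We call $A$ \emph{Hodge generic} if its Mumford--Tate group is $GSp_{2g}$. Such an $A$ is simple. Very general polarized Abelian varieties and Jacobians of very general curves are Hodge generic.

\begin{df}
For a subspace $W\subseteq H^1(A,\mC)$ and $r\geq0$, let $K_{r,W}$ be the complex
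\[
0\to\Sym^rW\otimes H^0\to\Sym^{r-1}W\otimes H^1\to\cdots\to W\otimes H^{r-1}\to H^r\to0,
\]
placed in degrees $0,\ldots,r$, with differential
$w_1\cdots w_s\otimes\eta\mapsto\sum_t w_1\cdots\widehat{w_t}\cdots w_s\otimes(w_t\wedge\eta)$.
\end{df}

If $W\subseteq V$, the index $j$ splits $K_{r,W}$ into shifts of the complexes $C^j_{r-j,W}$ of \cite{GA2}. Step $p$ of $C^j_{r-j,W}$ sits in degree $p+j$.

\section{Mumford--Tate weights}\label{sect-weights}

Let $\mu$ be the cocharacter that acts by $z^p$ on classes of type $(p,j)$ in $H^1(A,\mC)\oplus H$. The Mumford--Tate group is the smallest algebraic subgroup of the general linear group of this space that is defined over $\mQ$ and contains the image of $\mu$. Let $G$ be its group of complex points. It is connected and reductive, and a rational linear map between tensor constructions is $G$-equivariant if and only if it is a morphism of Hodge structures \cite[\S3]{Del}. In particular $G$ preserves each $H^k$ and the cup product with $H^1(A,\mC)$.

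Choose a maximal torus $T\subseteq G$ containing the image of $\mu$. It preserves $V$ and every $H^{p,j}$.

\begin{lem}\label{lem-box}
The character group of $T$ embeds in some $\mZ^N$ in such a way that the weights of $H^1(A,\mC)$ lie in $\{0,1\}^N$ and those of $H^k$ lie in $\{0,\ldots,k\}^N$.
\end{lem}
\begin{proof}
Consider all conjugates of $\mu$ under $G$ and $\mathrm{Aut}(\mC)$. They generate a subgroup defined over $\mQ$, hence all of $G$. Let $\Sigma$ be the set of those that factor through $T$. Each $\sigma\in\Sigma$ has exponents in $\{0,1\}$ on $H^1(A,\mC)$ and in $\{0,\ldots,k\}$ on $H^k$; in particular $\Sigma$ is finite.

The rational span of $\Sigma$ is stable under the Weyl group, so it is the cocharacter space of a maximal torus of a connected normal subgroup of $G$. That subgroup contains all the conjugates of $\mu$, so it equals $G$. Therefore $\lambda\mapsto(\langle\lambda,\sigma\rangle)_{\sigma\in\Sigma}$ is injective.
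\end{proof}

\begin{lem}\label{lem-many}
If $A$ is simple, then $T$ has at least $\sqrt{g/2}$ distinct weights on $V$.
\end{lem}
\begin{proof}
Let $m^2$ be the dimension of the division algebra $\End(A)\otimes\mQ$ over its centre. Then $m^2\leq2g$. The commutant of $G$ on $H^1(A,\mC)$ is a product of algebras of $m\times m$ matrices, so each irreducible constituent has multiplicity $m$.

If $\lambda$ is a weight of $H^1(A,\mC)$ and $\gamma$ is a root, then $\langle\lambda,\gamma^\vee\rangle\gamma$ is a difference of two weights. Lemma \ref{lem-box} gives $|\langle\lambda,\gamma^\vee\rangle|\leq1$. So the constituents are minuscule: the weights of each have multiplicity one and form a single Weyl orbit, which determines the constituent. Thus every weight space of $H^1(A,\mC)$ has dimension $m$, and $V$ is a sum of $g/m\geq\sqrt{g/2}$ of them.
\end{proof}

Suppose now that $A$ is Hodge generic. Choose bases $v_1,\ldots,v_g$ of $V$ and $v'_1,\ldots,v'_g$ of $\overline V$ in which the class of a polarization is $\theta=\sum v_i\wedge v'_i$. The Lie algebra of $G$ is reductive and surjects onto $\mathfrak{gsp}_{2g}$. It therefore splits into ideals $\mathfrak{sp}_{2g}\oplus\mathfrak g'$, where $\mathfrak g'$ acts on $H^1(A,\mC)$ by scalars. Since $Sp_{2g}$ is simply connected, it acts on $H$, compatibly with its standard action on $H^1(A,\mC)$. We write the weights of its diagonal torus as vectors $\nu\in\mZ^g$, so that $v_i$ has weight $e_i$ and $v'_i$ has weight $-e_i$.

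\begin{lem}\label{lem-sp}
Let $A$ be Hodge generic. The diagonal torus preserves $H^{p,j}$, and its weights $\nu$ on this space satisfy
\[
-j\leq\sum_{i\in I}\nu_i\leq p\qquad\text{for all } I\subseteq\{1,\ldots,g\}.
\]
In particular $\sum_i|\nu_i|\leq k$ for every weight of $H^k$.
\end{lem}
\begin{proof}
Write the derivative of $\mu$ as $D=D'+D''$, with $D'\in\mathfrak{sp}_{2g}$ and $D''\in\mathfrak g'$. Then $D'$ acts by $\frac12$ on $V$ and by $-\frac12$ on $\overline V$. So $D$ commutes with the diagonal torus, and $D'$ acts on vectors of weight $\nu$ by $\frac12\sum\nu_i$.

Take an element of $Sp_{2g}$ representing the Weyl element that changes the signs indexed by $I$. It commutes with $D''$. Hence it sends a nonzero vector of weight $\nu$ in $H^{p,j}$ to an eigenvector of $D$ in $H^{p+j}$ with eigenvalue $p-\sum_{i\in I}\nu_i$. This eigenvalue must lie between $0$ and $p+j$.
\end{proof}

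\section{Exactness of the higher rank derivative complexes}\label{sect-exact}

Throughout this section $X$ is smooth and $A$ is Hodge generic. We begin with subspaces of small dimension. Following \cite{GA2}, a subspace $W\subseteq V$ of dimension $l\leq d$ is \emph{non-degenerate} if, for $1\leq i\leq l$, the locus $Z_i\subseteq X$ where $W\to T^\vee_{X,x}$ has rank less than $i$ has dimension at most $i-1$. In our notation, \cite[Theorem 2.9]{GA2} states that for such $W$ the complex $K_{r,W}$ is exact in every degree $k<r$ with $k+l\leq d$.

\begin{pro}\label{pro-small}
Let $W=\langle w_1,\ldots,w_l\rangle\subseteq V$ be any subspace of dimension $l$, and let $k\geq 0$ satisfy $k+l\leq d$.
\begin{enumerate}
\item The complex $K_{r,W}$ is exact in degree $k$ for all $r>k$.
\item If $\zeta\in H^k$ and $w_1\wedge\cdots\wedge w_l\wedge\zeta=0$, then $\zeta\in W\wedge H^{k-1}$.
\end{enumerate}
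\end{pro}
\begin{proof}
(1) The subgroup $GL(V)\subset Sp_{2g}$ identifies the complexes attached to any two subspaces of dimension $l$. So it is enough to show that a general $W$ is non-degenerate. Since $a$ is finite, the locus $X_s$ where $da$ has rank $s$ has dimension at most $s$. For $x\in X_s$ and $s\geq i$, the condition $x\in Z_i$ has codimension at least $(s-i+1)(l-i+1)\geq s-i+1$ in the Grassmannian. Thus $\dim(Z_i\cap X_s)\leq i-1$ for general $W$. For $s<i$ this bound is automatic.

(2) We prove by induction on $s$ that
\[
\zeta_s=w_{s+1}\wedge\cdots\wedge w_l\wedge\zeta\ \in\ W_s\wedge H,\qquad\text{where } W_s=\langle w_1,\ldots,w_s\rangle.
\]
The case $s=0$ is the hypothesis. If $w_s\wedge\zeta_s=\sum_{i<s}w_i\wedge\eta_i$, then $w_s\otimes\zeta_s-\sum_{i<s}w_i\otimes\eta_i$ is a cycle in $W_s\otimes H^{k+l-s}$. By (1) it is a boundary, so its coefficient $\zeta_s$ lies in $W_s\wedge H$.
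\end{proof}

Lemma \ref{lem-sp} shows that the weight of a relation of low degree has few nonzero entries. This does not yet reduce the problem to Proposition \ref{pro-small}, because a tensor such as $\sum v_i\otimes v'_i$ has weight zero and involves all of $V$. We will isolate these tensors by letting $V$ move among Lagrangian subspaces, and then eliminate them with the hard Lefschetz theorem.

\begin{lem}\label{lem-bott}
Let $U$ be a symplectic vector space of dimension $2n\geq2$, with invariant element $0\neq\theta_U\in\bigwedge^2U$. Let $\caS$ be the tautological subbundle on its Lagrangian Grassmannian $\mL$.
\begin{enumerate}
\item For $0\leq t\leq n+1$, the only nonzero groups $H^s(\mL,\Sym^t\caS)$ are those with $(s,t)=(0,0)$ and $(1,2)$. Both are one-dimensional.
\item In the hypercohomology spectral sequence of
$\Sym^2\caS\to\caS\otimes U\to\bigwedge^2U\otimes\caO_\mL$,
the differential $d_2$ sends a generator $\epsilon$ of $H^1(\mL,\Sym^2\caS)$ to $\theta_U$.
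\end{enumerate}
\end{lem}
\begin{proof}
Apply Bott's theorem \cite{Bott}. After adding the half-sum of the positive roots, the weight of $\Sym^t\caS$ becomes $(n,n-1,\ldots,2,1-t)$. In the given range this is singular unless $t=0$ or $t=2$. In these two cases it is obtained from the half-sum by a Weyl element of length $0$ or $1$, respectively. This proves (1).

The complex in (2) resolves $\bigwedge^2(U/\caS)$, in which $\theta_U$ vanishes. So $\theta_U\in E_1^{2,0}$ is hit by a differential. As $E_1^{1,0}=0$, that differential is $d_2$.
\end{proof}

Choose a bigraded complement $P=\bigoplus P^{p,j}$ to $V\wedge H$ in $H$. Multiplication gives a surjection of $\bigwedge V$-modules
\[
\pi\colon F={\textstyle\bigwedge}V\otimes P\longrightarrow H.
\]

\begin{thm}\label{thm-free}
Let $X$ be a smooth projective variety of dimension $d$ with a finite morphism to a Hodge generic Abelian variety. Then $\pi$ is an isomorphism in degrees at most $\lceil d/2\rceil$. Consequently, for every subspace $W\subseteq V$, the complex $K_{r,W}$ is exact in degree $k$ whenever $2k<d$ and $k<r$.
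\end{thm}
\begin{proof}
The module $F$ is free over $\bigwedge W$. So the analogue of $K_{r,W}$ built from $F$ is a sum of Koszul complexes, and it is exact in degrees less than $r$. Thus the second assertion follows from the first.

The map $\pi$ is bijective in degrees $0$ and $1$, since $A$ is simple and therefore $V\to H^1$ is injective. Let $k\geq1$ with $2k<d$, and assume that $\pi$ is bijective in degrees at most $k$. Then $K_{k+1,V}$ is exact in degrees less than $k$. The kernel of $\pi$ in degree $k+1$ lies in $V\wedge F^k$, which is the cokernel of $\Sym^2V\otimes F^{k-1}\to V\otimes F^k$. Hence this kernel is isomorphic to the cohomology $Z$ of
\[
\Sym^2V\otimes H^{k-1}\longrightarrow V\otimes H^k\longrightarrow H^{k+1}.
\]
We suppose that $Z\neq0$ and derive a contradiction.

\smallskip
\emph{Step 1: a highest weight vector.} The stabilizer of $V$ in $Sp_{2g}$ acts on $Z$. Choose an eigenvector $z\in Z$ for the Borel subgroup that preserves the flag $\langle v_1\rangle\subset\langle v_1,v_2\rangle\subset\cdots\subset V$, and let $\nu$ be its weight. Put
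\[
I=\{i\mid\nu_i\neq0\},\qquad W=\langle v_i\mid i\in I\rangle,\qquad U=\langle v_i,v'_i\mid i\notin I\rangle,\qquad\theta_U=\sum_{i\notin I}v_i\wedge v'_i.
\]
As $\nu$ is a weight of $V\otimes H^k$, Lemma \ref{lem-sp} gives $l=\dim W\leq k+1$. Since $g\geq d\geq2k+1$, we have $\dim U=2n$ with $n\geq k$. The vector $z$ is fixed by a Borel subgroup of $Sp(U)$. It is therefore fixed by the parabolic subgroup of $Sp(U)$ that stabilizes the Lagrangian $V\cap U$.

\smallskip
\emph{Step 2: moving $V$.} On the Lagrangian Grassmannian $\mL$ of $U$ consider the $Sp(U)$-equivariant complex of vector bundles
\[
\caK^i=\Sym^{k+1-i}(W\oplus\caS)\otimes H^i,\qquad0\leq i\leq k+1.
\]
Its fibre at $V\cap U$ is $K_{k+1,V}$. By homogeneity, its cohomology sheaves vanish in degrees less than $k$, and the one in degree $k$ is the homogeneous bundle with fibre $Z$. The vector $z$ defines a nonzero invariant section of this bundle. Hence
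\begin{equation}\label{eq-nonzero}
\mH^k(\mL,\caK)\neq0.
\end{equation}

We now compute this group from the spectral sequence $E_1^{i,s}=H^s(\mL,\caK^i)$. Only powers $\Sym^t\caS$ with $t\leq k+1\leq n+1$ occur in $\caK$. By Lemma \ref{lem-bott}(1) there are just two rows: the row $s=0$ is $K_{k+1,W}$, and the row $s=1$ is $\epsilon\otimes K_{k-1,W}$. Since $k+l\leq2k+1\leq d$, Proposition \ref{pro-small}(1) gives $E_2^{k,0}=0$. Therefore $\mH^k(\mL,\caK)$ is the kernel of
\[
d_2\colon E_2^{k-1,1}=\frac{H^{k-1}}{W\wedge H^{k-2}}\longrightarrow E_2^{k+1,0}=\frac{H^{k+1}}{W\wedge H^k}.
\]
For $\zeta\in H^{k-1}$, right multiplication by $\zeta$ maps the complex of Lemma \ref{lem-bott}(2), placed in degrees $k-1,k,k+1$, to $\caK$. By naturality, $d_2[\zeta]=\pm[\theta_U\wedge\zeta]$.

\smallskip
\emph{Step 3: hard Lefschetz.} Suppose that $\theta_U\wedge\zeta\in W\wedge H^k$, and put $v_I=\bigwedge_{i\in I}v_i$. Multiplication by $v_I$ kills both $W$ and $\theta-\theta_U$, so $\theta\wedge v_I\wedge\zeta=0$. The class $v_I\wedge\zeta$ has degree $k-1+l\leq2k<d$, and $\theta$ is ample on $X$ because $a$ is finite. The hard Lefschetz theorem gives $v_I\wedge\zeta=0$. By Proposition \ref{pro-small}(2), $\zeta\in W\wedge H^{k-2}$. So $d_2$ is injective, which contradicts (\ref{eq-nonzero}).
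\end{proof}

The threshold $d/2$ is optimal. From that degree on, exactness can fail for the first dimension of $W$ that Proposition \ref{pro-small} does not cover.

\begin{ex}\label{ex-sharp}
Let $C$ be a very general curve of genus $g\geq2d-1$. It has no $g^1_d$, so the sum map from $X=C^d$ to its Jacobian $A$ is finite. Fix $d/2\leq k<d$, put $m=d-k$, and let $W=\langle w_0,\ldots,w_m\rangle\subset V$ have dimension $m+1$. We claim that $K_{k+1,W}$ is not exact in degree $k$.

Write $v^{(s)}$ for the pull-back of $v\in V=H^0(C,\omega_C)$ from the $s$-th factor, so that $a^*v=\sum_sv^{(s)}$. For $1\leq s\leq m$ set $\delta_s(v)=v^{(2s-1)}-v^{(2s)}$. Choose $u\in V\setminus W$ and define
\[
\xi=\sum_{\tau}\sgn(\tau)\,w_{\tau(0)}\otimes\delta_1(w_{\tau(1)})\wedge\cdots\wedge\delta_m(w_{\tau(m)})\wedge u^{(2m+1)}\wedge\cdots\wedge u^{(d)}\ \in\ W\otimes H^{k,0},
\]
where $\tau$ runs over the permutations of $\{0,\ldots,m\}$. The form $(v^{(2s-1)}+v^{(2s)})\wedge\delta_s(w)$ is symmetric in $v$ and $w$, and $v^{(s)}\wedge u^{(s)}=0$. Hence $\xi$ is a cycle.

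Regard $\mC\oplus V$ and $\mC\oplus V/W$ as graded algebras vanishing in degree two. Map the algebra of holomorphic forms on each of the first $m$ pairs of factors to $\mC\oplus V$, by $v^{(2s-1)}\mapsto v$ and $v^{(2s)}\mapsto-v$. Project the algebra of each remaining factor to $\mC\oplus V/W$. The tensor product of these homomorphisms kills $a^*W$, and so it kills the coefficients of every boundary. It sends $\xi$ to
\[
2^m\sum_\tau\sgn(\tau)\,w_{\tau(0)}\otimes\cdots\otimes w_{\tau(m)}\otimes[u]^{\otimes(d-2m)}\neq0.
\]
Thus $\xi$ is not a boundary.
\end{ex}

\section{Subvarieties of Hodge generic Abelian varieties}\label{sect-subv}

In \cite{GA2}, exactness for $W=V$ is derived from a vanishing hypothesis on the conormal bundle. Theorem \ref{thm-free} lets us argue in the opposite direction.

\begin{thm}\label{thm-vanishing}
Let $X$ be a smooth subvariety of dimension $d$, and of any codimension, in a Hodge generic Abelian variety $A$. Then
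\[
H^k\left(X,\Sym^rN_{X/A}^\vee\right)=0\qquad\text{for } 2k<d \text{ and } r>k.
\]
\end{thm}
\begin{proof}
The conormal sequence $0\to N^\vee_{X/A}\to V\otimes\caO_X\to\Omega_X^1\to0$ gives a right resolution of $\Sym^rN_{X/A}^\vee$ with terms $\Sym^{r-p}V\otimes\Omega_X^p$. In its hypercohomology spectral sequence, $E_2^{p,j}$ is a summand of the cohomology of $K_{r+j,V}$ in degree $p+j$. For $p+j=k$ this vanishes by Theorem \ref{thm-free}.
\end{proof}

The next two statements hold for every smooth $X$ with a finite map to a Hodge generic $A$. First, the inequalities of \cite[Corollary 2.12]{GA2}, which involve a subspace of dimension at most $d$, now hold with $g$ in place of that dimension.

\begin{cor}\label{cor-numbers}
If $p+j\leq\lceil d/2\rceil$, then
\[
\sum_{i=0}^p(-1)^{p-i}\binom{p-i+g-1}{g-1}h^{i,j}\geq0.
\]
If $2(p+j)<d$, then $(p+1)\,h^{p+1,j}\geq(g-p)\,h^{p,j}$.
\end{cor}
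\begin{proof}
In the first range $h^{p,j}=\sum_i\binom{g}{p-i}\dim P^{i,j}$, so the alternating sum equals $\dim P^{p,j}$. The second inequality follows from $(p+1)\binom{g}{s+1}\geq(g-p)\binom gs$ for $s\leq p$.
\end{proof}

Smooth complete intersections of ample divisors, of dimension $d\geq 2$, give equality in the second inequality. We can also identify the Grassmannian BGG sheaves in this range.

\begin{cor}
Let $S$ and $Q$ be the tautological subbundle and quotient bundle on any Grassmannian of subspaces of $V$. If $r+j\leq\lceil d/2\rceil$, the Grassmannian BGG complex extends to an exact sequence of vector bundles
\[
0\to\Sym^rS\otimes H^{0,j}\to\cdots\to S\otimes H^{r-1,j}\to\caO\otimes H^{r,j}\to\bigoplus_{i=0}^r{\textstyle\bigwedge^{r-i}}Q\otimes P^{i,j}\to0.
\]
\end{cor}
\begin{proof}
By Theorem \ref{thm-free}, the sequence is a direct sum of Koszul resolutions of exterior powers of $Q$.
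\end{proof}

\begin{rmk}
The Koszul resolution of $\bigwedge^2Q$ also settles \cite[Conjecture 4.2]{GA2}, which concerns the Schubert expansion of $c(\Sym^2S)\,c(Q)^g$. This class equals $c(\bigwedge^2Q)$. If $Q$ has rank $n$, Lascoux's formula \cite[Example 14.5.1]{Ful} expands it in the Schubert classes $\sigma_\lambda$ with $\lambda\subseteq(n-1,n-2,\ldots,1)$. Up to powers of two, the coefficients are binomial determinants, which are positive by \cite{GV}. So the largest partition that occurs is this staircase cut down to at most $\operatorname{rk}S$ rows, as conjectured.
\end{rmk}

\section{More on Hodge numbers}\label{sect-more}

Although exactness fails from degree $d/2$ on, the Hodge numbers keep growing up to the middle row. To prove this we need exactness only for a single form. The next lemma is in \cite{GL} for smooth $X$, and we recall how it extends to the singular case.

\begin{lem}\label{lem-one}
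If $A$ is simple and $0\neq v\in V$, then the complex $(H,v\wedge)$ is exact in degrees less than $d$.
\end{lem}
\begin{proof}
Let $L_t$ be the local system on $A$ defined by the connection $\mathrm d+tv$, and let $\caL$ be its formal version over $R=\mC[[t]]$. Since $a$ is finite, $a_*IC_X$ is perverse. The characters for which a perverse sheaf on $A$ has twisted cohomology outside degree zero lie in finitely many translates of character groups of lower-dimensional quotients of $A$ \cite{KW,Sch}. As $A$ is simple, they are finite in number. So $IH^k(X,L_t)=0$ for $k<d$ and small $t\neq0$, and $IH^k(X,\caL)$ is a torsion module for $k<d$.

Let $Y\to X$ be a resolution. As in \cite{DGMS}, the subcomplex of $\partial$-closed forms maps both to the twisted de Rham complex of $Y$ over $R$ and to $(H^*(Y,\mC)[[t]],tv\wedge)$. By the $\partial\bar\partial$-lemma both maps are quasi-isomorphisms modulo $t$, hence over $R$. Thus the torsion of $H^*(Y,\caL)$ is killed by $t$. By the decomposition theorem the same holds for its summand $IH^*(X,\caL)$.

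The latter is computed by a minimal free complex $H\otimes R$ with differential $tv+O(t^2)$. This complex is therefore a sum of shifts of $R$ and of $R\xrightarrow{t}R$, and no summand of the first kind lies in a degree less than $d$. Taking linear parts proves the lemma.
\end{proof}

\subsection{Bounds from symplectic weights}

For holomorphic forms, the second inequality of Corollary \ref{cor-numbers} holds in all degrees.

\begin{pro}
If $X$ is smooth and $A$ is Hodge generic, then
\[
(p+1)\,h^{p+1,0}\geq(g-p)\,h^{p,0}\quad\text{for all } p<d,\qquad\text{and}\qquad\chi(X,\omega_X)\geq\left(1-\frac dg\right)h^{d,0}.
\]
\end{pro}
\begin{proof}
By Lemma \ref{lem-sp}, a weight $\nu$ of $H^{p,0}$ has nonnegative entries, at most $p$ of which are nonzero. If $\nu_i=0$, then $\nu-e_i$ is not a weight of $H^{p-1,0}$. So for $p<d$, Lemma \ref{lem-one} shows that $v_i$ embeds the weight space $H_\nu^{p,0}$ in $H^{p+1,0}_{\nu+e_i}$. Each weight space is the source of at least $g-p$ such embeddings, and each is the target of at most $p+1$. This gives the first inequality.

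By Lemma \ref{lem-one} again, for every $i$ we have
\[
\chi(X,\omega_X)=\dim\left(H^{d,0}/v_i\wedge H^{d-1,0}\right)\geq\sum_{\nu:\ \nu_i=0}\dim H_\nu^{d,0}.
\]
Summing over $i$ gives the second inequality.
\end{proof}

Both bounds are attained by the symmetric products $C^{(d)}$ of a very general curve of genus $g\geq2d-1$, for which $h^{p,0}=\binom gp$.

\subsection{Bounds from sumsets}

For an arbitrary simple $A$, the Mumford--Tate group of $A$ may be a torus of small rank, and we must rely on Lemmas \ref{lem-box} and \ref{lem-many}. We need two more ingredients.

\begin{lem}\label{lem-kernel}
Let $A$ be simple and $p+j<d$. No nonzero element of $H^{p,j}$ is killed by $p+1$ linearly independent forms in $V$.
\end{lem}
\begin{proof}
Let $\mP^p$ be the projective space of lines in the span of the forms. By Lemma \ref{lem-one}, the complex
\[
0\to H^{0,j}\otimes\caO(-p)\to\cdots\to H^{p-1,j}\otimes\caO(-1)\to H^{p,j}\otimes\caO\to H^{p+1,j}\otimes\caO(1)
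\]
is exact on $\mP^p$. The bundles $\caO(-1),\ldots,\caO(-p)$ have no cohomology, so the kernel of the last map has no nonzero global section.
\end{proof}

The second ingredient is a discrete Brunn--Minkowski inequality. Inequalities of this type, and the slicing argument that proves them, are well known in additive combinatorics; see \cite{HS,BIKM}. We include a proof of the form we use.

\begin{lem}\label{lem-sumset}
If $\Lambda\subseteq\{0,\ldots,k\}^N$ and $\Xi\subseteq\{0,1\}^N$, then $|\Lambda+\Xi|\geq|\Lambda|\,|\Xi|^{1/(k+1)}$.
\end{lem}
\begin{proof}
We use induction on $N$; the cases $N=0$ and $\Xi=\emptyset$ are trivial. Slice both sets according to the last coordinate, obtaining $\Lambda_0,\ldots,\Lambda_k$ and $\Xi_0,\Xi_1$. After reflecting this coordinate we may assume $|\Xi_1|\leq|\Xi_0|$. Put $x=(|\Xi_1|/|\Xi_0|)^{1/(k+1)}\leq1$ and $f_i=|\Lambda_i|$, with $f_{-1}=f_{k+1}=0$. The $i$-th slice of $\Lambda+\Xi$ contains $\Lambda_i+\Xi_0$ and $\Lambda_{i-1}+\Xi_1$. By induction,
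\[
|\Lambda+\Xi|\geq|\Xi_0|^{1/(k+1)}\sum_{i=0}^{k+1}(f_i+c_i),\qquad\text{where } c_i=\max\{0,\,xf_{i-1}-f_i\}.
\]
Choose $s$ with $f_s\geq|\Lambda|/(k+1)$. A telescoping sum gives
\[
\sum_ic_i\geq\sum_{i=s+1}^{k+1}x^{k+1-i}(xf_{i-1}-f_i)=x^{k+1-s}f_s\geq\frac{x^{k+1}}{k+1}|\Lambda|.
\]
The claim now follows from $1+x^{k+1}/(k+1)\geq(1+x^{k+1})^{1/(k+1)}$.
\end{proof}

\begin{thm}\label{thm-growth}
Let $X$ be an irreducible projective variety of dimension $d$ with a finite morphism to a simple Abelian variety of dimension $g$. If $k=p+j<d$, then every subspace $M\subseteq H^{p,j}$ satisfies
\[
\dim(V\wedge M)\geq\frac{g^{1/(2k+2)}}{3(p+1)^2}\dim M.
\]
In particular (\ref{eq-intro}) holds.
\end{thm}
\begin{proof}
Let $w$ be the number of distinct weights of $T$ on $V$. By Lemma \ref{lem-many}, and since $2\sqrt2<3$, it is enough to prove
\begin{equation}\label{eq-w}
\dim(V\wedge M)\geq\frac{w^{1/(k+1)}}{2(p+1)^2}\dim M.
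\end{equation}
Lemma \ref{lem-kernel} gives $\dim(V\wedge M)\geq\dim M/(p+1)$, which implies (\ref{eq-w}) when $w\leq p$. So assume $w\geq p+1$.

The closure of the $T$-orbit of $M$ in the Grassmannian contains a fixed point, and $\dim(V\wedge M)$ cannot increase under specialization. We may therefore assume that $M=\bigoplus M_\lambda$ is graded by the weights of $T$.

For each weight $\chi$ of $V$ choose a nonzero weight vector $v_\chi$. Call $\chi$ \emph{bad} for $\lambda$ if
\[
\dim(v_\chi\wedge M_\lambda)<\frac{\dim M_\lambda}{p+1}.
\]
By Lemma \ref{lem-kernel}, at most $p$ weights are bad for a given $\lambda$. Choose $p+1$ disjoint sets of weights of $V$, each with $\lfloor w/(p+1)\rfloor$ elements. For every $\lambda$, one of these sets contains no bad weight. Hence there are one such set $\Xi$ and a set $\Lambda$ of weights of $M$ such that no element of $\Xi$ is bad for any element of $\Lambda$, and
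\[
\sum_{\lambda\in\Lambda}\dim M_\lambda\geq\frac{\dim M}{p+1}.
\]

For each integer $t\geq1$ let $\Lambda(t)=\{\lambda\in\Lambda\mid\dim M_\lambda\geq t\}$. If $\nu\in\Lambda(t)+\Xi$, then $(p+1)\dim(V\wedge M)_\nu\geq t$. Summing over $t$ and applying Lemmas \ref{lem-box} and \ref{lem-sumset}, we find
\[
(p+1)\dim(V\wedge M)\geq\sum_{t\geq1}|\Lambda(t)+\Xi|\geq|\Xi|^{1/(k+1)}\sum_{t\geq1}|\Lambda(t)|\geq\frac{|\Xi|^{1/(k+1)}}{p+1}\dim M.
\]
Finally $|\Xi|\geq w/(2p+2)\geq w/2^{k+1}$, which gives (\ref{eq-w}).
\end{proof}

\begin{cor}
With $X$ as in Theorem \ref{thm-growth}, the numbers $b_k=\dim IH^k(X,\mC)$ satisfy
\[
b_k\leq\left(3d^2\,g^{-1/(2d)}\right)^{|d-k|}b_d\qquad\text{for all } k.
\]
\end{cor}
\begin{proof}
For $k<d$, summing (\ref{eq-intro}) over $p+j=k$ gives $b_{k+1}\geq g^{1/(2d)}b_k/(3d^2)$. The case $k>d$ follows by Poincar\'e duality.
\end{proof}

\begin{thebibliography}{99}
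\small
\bibitem{BIKM} L. Becker, P. Ivanisvili, D. Krachun and J. Madrid. Discrete Brunn--Minkowski inequality for subsets of the cube. \emph{Combinatorica} 45 (2025).
\bibitem{Bott} R. Bott. Homogeneous vector bundles. \emph{Ann. of Math.} 66 (1957).
\bibitem{Cat} F. Catanese. Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations. \emph{Invent. Math.} 104 (1991).
\bibitem{CEF} T. Church, J. Ellenberg and B. Farb. FI-modules and stability for representations of symmetric groups. \emph{Duke Math. J.} 164 (2015).
\bibitem{Deb} O. Debarre. Fulton--Hansen and Barth--Lefschetz theorems for subvarieties of abelian varieties. \emph{J. Reine Angew. Math.} 467 (1995).
\bibitem{Del} P. Deligne. Hodge cycles on abelian varieties. In \emph{Lecture Notes in Math.} 900, Springer, 1982.
\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan. Real homotopy theory of K\"ahler manifolds. \emph{Invent. Math.} 29 (1975).
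\bibitem{DL} J. Du and S. Ling. Algebraic surfaces of general type with $p_g=2q-3$. arXiv:2612.04806.
\bibitem{Ful} W. Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.
\bibitem{GV} I. Gessel and G. Viennot. Binomial determinants, paths, and hook length formulae. \emph{Adv. Math.} 58 (1985).
\bibitem{GA1} V. Gonz\'alez-Alonso. A generalization of the Castelnuovo--de Franchis inequality. Preprint version, 2012.
\bibitem{GA2} V. Gonz\'alez-Alonso. Grassmannian BGG complexes and Hodge numbers of irregular varieties. arXiv:1309.3416.
\bibitem{GL} M. Green and R. Lazarsfeld. Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville. \emph{Invent. Math.} 90 (1987).
\bibitem{HS} D. Hajela and P. Seymour. Counting points in hypercubes and convolution measure algebras. \emph{Combinatorica} 5 (1985).
\bibitem{Har} R. Hartshorne. Cohomological dimension of algebraic varieties. \emph{Ann. of Math.} 88 (1968).
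\bibitem{KW} T. Kr\"amer and R. Weissauer. Vanishing theorems for constructible sheaves on abelian varieties. \emph{J. Algebraic Geom.} 24 (2015).
\bibitem{LP} R. Lazarsfeld and M. Popa. Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds. \emph{Invent. Math.} 182 (2010).
\bibitem{Lom} L. Lombardi. Inequalities for the Hodge numbers of irregular compact K\"ahler manifolds. \emph{Int. Math. Res. Not.} (2013).
\bibitem{MP} F. Meng and M. Popa. The generic vanishing conjecture and singularities of theta divisors. arXiv:2611.24361.
\bibitem{PP} G. Pareschi and M. Popa. Strong generic vanishing and a higher-dimensional Castelnuovo--de Franchis inequality. \emph{Duke Math. J.} 150 (2009).
\bibitem{Pin} R. Pink. $\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture. \emph{J. Reine Angew. Math.} 495 (1998).
\bibitem{Ran} Z. Ran. On subvarieties of abelian varieties. \emph{Invent. Math.} 62 (1981).
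\bibitem{Sai} M. Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.} 26 (1990).
\bibitem{Sch} C. Schnell. Holonomic D-modules on abelian varieties. \emph{Publ. Math. IH\'ES} 121 (2015).
\bibitem{Ser} J.-P. Serre. Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate. \emph{Ast\'erisque} 65 (1979).
\bibitem{Som} A. J. Sommese. Complex subspaces of homogeneous complex manifolds II. Homotopy results. \emph{Nagoya Math. J.} 86 (1982).
\bibitem{Wei} R. Weissauer. Remarks on the nonvanishing of cohomology groups for perverse sheaves on abelian varieties. arXiv:1612.01500.
\end{thebibliography}

\end{document}
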